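\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{quest}[theo]{Question}

\newcommand{\DB}{\mathrm{D^b}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\hh}{\mathrm{hh}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\AP}{\mathscr{A}_{\mathscr{P}}}
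\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\so}{\mathfrak{so}}

\title{\sc Purely non-commutative hyper-K\"ahler categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the compact hyper-K\"ahler categories of any even dimension at least $4$ have a deformation class which contains no derived category of a projective variety. More precisely, a non-commutative Hilbert scheme of points on a K3 surface, in the sense of Abuaf, deforms to a variety only if it is the ordinary Hilbert scheme, and the categorical resolution of the Markushevich--Tikhomirov Prymian never does. The latter was known for small deformations. We also disprove, in every dimension, the conjecture that a limit of hyper-K\"ahler categories is hyper-K\"ahler, and we prove a corrected form of it.
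\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Very few deformation types of compact hyper-K\"ahler manifolds are known, and Abuaf \cite{Abu15} proposed to look for more among triangulated categories. We only need the following case of his definition. Let $X$ be a smooth complex projective variety or orbifold. An admissible subcategory $\T\subset\DB(X)$ containing $\OO_X$ is \emph{compact hyper-K\"ahler of dimension $2m$} if its Serre functor is $[2m]$ and $H^\bullet(\OO_X)\simeq\CC[t]/(t^{m+1})$ with $\deg t=2$. He constructs such categories as strongly crepant resolutions of singular symplectic varieties, and studies two sets of examples.

The first consists of the \emph{non-commutative Hilbert schemes}
\[
\T_G=\DB([S^n/G]),
\]
where $S$ is a projective K3 surface and $G\subset\Sy_n$ permutes the factors. By \cite[Section 4]{Abu15}, the category $\T_G$ is hyper-K\"ahler exactly when $G$ is \emph{set-transitive}, that is, transitive on the subsets of each given cardinality. Besides $\Sy_n$, these groups are \cite{BP55}:
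\begin{equation}\label{list}
\Al_n\ (n\geq3),\qquad \mathrm{AGL}_1(\FF_5)\subset\Sy_5,\qquad \mathrm{PGL}_2(\FF_5)\subset\Sy_6,\qquad \mathrm{PGL}_2(\FF_8),\ \mathrm{P\Gamma L}_2(\FF_8)\subset\Sy_9.
\end{equation}
(The entry $\FF_5^*$ in \cite{Abu15} should be read as the affine group.) The second is a categorical resolution $\AP$ of the four-dimensional Prymian $\mathscr P$ of Markushevich and Tikhomirov.

\medskip

One wants to know whether these examples are new up to deformation. For $G=\Sy_n$ they are not, since $\T_{\Sy_n}\simeq\DB(S^{[n]})$ \cite{BKR01,Hai01}. For the other groups, $S^n/G$ has no crepant resolution \cite{Ver00}, but this does not settle the matter. For instance, let $A$ be an abelian surface, embedded diagonally in $A^3$. The quotient of $A^3/A$ by $\Sy_3$ has no crepant resolution. Yet Fourier--Mukai duality and the McKay correspondence identify its equivariant derived category with the derived category of a generalized Kummer fourfold.

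Abuaf proves that a \emph{small} deformation of $\AP$, inside a deformation of the blow-up of $\mathscr P$, is not the derived category of a variety. He extends this to long deformations whose fibres are all Calabi--Yau and all contain the structure sheaf and the general skyscraper sheaf. He expects these hypotheses to be superfluous, so that hyper-K\"ahler categories of dimension $4$ would have a \emph{purely non-commutative} component \cite[Section 5.2]{Abu15}. His proof rests on Guan's restrictions on Betti numbers, which are specific to fourfolds. For the groups in \eqref{list}, to our knowledge, it was not even known whether $\T_G$ itself is the derived category of a variety.

\subsection{Overview of the paper}

We use a notion of deformation in which the ambient space is allowed to change.

\begin{defi}
A \textbf{family} over a smooth connected variety $B$ is a $B$-linear admissible subcategory $\D\subset\DB([\X/\Gamma])$, where $\X\to B$ is smooth projective and $\Gamma$ is a finite group acting on $\X$ over $B$. Its fibres $\D_b$ are called \textbf{geometric categories}.

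Two geometric categories $\T,\T'$ are \textbf{deformation equivalent} if there is a chain $\T=\T_0,\dots,\T_r=\T'$ in which any two consecutive terms are equivalent to fibres of one family. They are \textbf{deformation equivalent through Calabi--Yau categories} if $\T_1,\dots,\T_{r-1}$ can be chosen Calabi--Yau.
\end{defi}

The smooth deformations of \cite{Abu15} are the families with $\Gamma=1$. The last notion imposes nothing on the other fibres of the families, so it imposes nothing at all when $r=1$. Our main result determines which non-commutative Hilbert schemes are new.

\begin{theo}\label{main}
Let $S$ be a projective K3 surface and let $G\subset\Sy_n$ be such that $\T_G$ is hyper-K\"ahler. The following are equivalent:
\begin{enumerate}
\item $G=\Sy_n$;
\item $\T_G$ is equivalent to the derived category of a projective variety;
\item $\T_G$ is deformation equivalent, through Calabi--Yau categories, to the derived category of a projective variety.
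\end{enumerate}
\end{theo}

For the Prymian we obtain Abuaf's expectation, with no condition on the chain.

\begin{theo}\label{prym}
The category $\AP$ is not deformation equivalent to the derived category of any projective variety.
\end{theo}

Call \emph{component} an equivalence class of hyper-K\"ahler categories under chains whose terms are all hyper-K\"ahler. The categories $\AP$ and $\T_{\Al_m}$, $m\geq 3$, give the:

\begin{cor}
For every $m\geq2$, the compact hyper-K\"ahler categories of dimension $2m$ have a component containing no derived category of a projective variety.
\end{cor}

No symplectic orbifold can give such an example in dimension $2$, by the McKay correspondence.

In \cite{Abu15}, the expectation about $\AP$ is motivated by two conjectures: a limit of hyper-K\"ahler categories should be hyper-K\"ahler, and a limit of Calabi--Yau categories should be Calabi--Yau. Both turn out to be false.

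\begin{theo}\label{limit}
Let $Y$ be a projective hyper-K\"ahler manifold containing a rational curve. There is a family $\D\subset\DB(\X)$ over $\mathbb A^1$ such that $\D_b$ is hyper-K\"ahler and equivalent to $\DB(Y)$ for all $b\neq0$, while $\D_0$ is not Calabi--Yau.
\end{theo}

On the other hand, a limit which contains the structure sheaf and remains Calabi--Yau is hyper-K\"ahler (Proposition \ref{closed}). This was proved in \cite{Abu15} in dimension $4$.

\medskip

Let us describe the proof of Theorem \ref{main}. The obstruction is arithmetic: the topological K-theory of a variety is a ring, so that Euler pairings of products are integers. In section 2 we attach to a Calabi--Yau category its \emph{period variety}, which records the Hodge filtration and the action of $\HH^4$ along all formal deformations. We prove that it is a deformation invariant. In section 4 we show that it forces, on any variety deformation equivalent to $\T_G$, an explicit formula for the cup product with one class of degree $4$. A virtual character supported on $k$-cycles then produces an Euler pairing equal to $\pm2/k$, with $k\geq3$. Section 3, on limits, is independent of the rest. Section 5 treats the Prymian.

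Several ingredients come from earlier work. The relation between Hochschild cohomology and the cup product of a symplectic variety is due to Verbitsky \cite{Ver99}, and Taelman \cite{Tae23} used it to prove the derived invariance of the Looijenga--Lunts--Verbitsky algebra. The idea of detecting $h^{2,0}$ by a signature on Hochschild homology appears, for derived equivalences, in \cite{Abu26}. Symplectic forms are recognized from the ring $\HH^\bullet$ in \cite{HN11,Abu26}. Non-commutative period maps are due to Getzler \cite{Get93} and Iwanari \cite{Iwa16}.

\section{Periods of Calabi--Yau categories}

All categories carry their dg enhancements. All functors are derived and of Fourier--Mukai type. We write $\mathsf S$ for the Serre functor, and \emph{Calabi--Yau of dimension $d$} means that $\id[d]\simeq\mathsf S$ as kernels. We put $\hh_i=\dim\HH_i$ and $\hh^i=\dim\HH^i$. If $Y$ is projective and $\DB(Y)$ is geometric, then $Y$ is smooth, because skyscraper sheaves have finite-dimensional Ext algebras.

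\subsection{Hodge theory and first invariants}

We use the following facts, for which we refer to \cite{Bla16,HLP20} and \cite[Section 5]{Per22}.

\begin{itemize}
\item[(H1)] For $\T$ admissible in $\DB([X/\Gamma])$, the group $K_0^{\rm top}(\T)$ is functorial in $\T$. It is the summand of the equivariant topological K-theory $K^0_\Gamma(X)$ cut out by the projection onto $\T$. Its torsion-free quotient $K(\T)$ has a non-degenerate integral Euler form with $\chi(x,y)=\chi(y,\mathsf Sx)$, and a compatible Hodge structure of weight $0$. The Chern character gives a filtered isomorphism $K(\T)_\CC\simeq\HP_0(\T)$, and $K^{p,-p}\simeq\gr^p\simeq\HH_{2p}(\T)$.

\item[(H2)] In a family, the numbers $\hh_i(\D_b)$ are constant. The groups $K_0^{\rm top}(\D_b)$ form a local system, on which $\chi$ and relative Fourier--Mukai functors, such as $\mathsf S$, are flat. It underlies a variation of Hodge structures, whose connection is the Gauss--Manin connection of $\HP_0(\D/B)$ (see also \cite[Section 3]{PVV18}).
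\end{itemize}
For $\Gamma\neq1$, the statements about complex coefficients reduce to the fixed loci $X^g$ by the decompositions of \cite{AS89,Bar03}.

\begin{lem}\label{open}
In a family, being Calabi--Yau of dimension $d$ is a Zariski open condition.
\end{lem}

\begin{proof}
An isomorphism $\id[d]\to\mathsf S$ on $\D_b$ is an element of $\HH_d(\D_b)$. As the Hochschild numbers are constant, it extends to a morphism of kernels over a neighborhood of $b$. The cone vanishes on the fibre over $b$, hence near that fibre.
\end{proof}

We say that a smooth proper category is \emph{even of dimension $2n$} if it is non-zero, Calabi--Yau of dimension $2n$, and has no odd Hochschild homology. Acting on the Calabi--Yau class then gives $\HH^i\simeq\HH_{2n-i}$. In particular $\HH^{\rm odd}=0$, and $\HH^\bullet$ acts faithfully on $\HH_\bullet$.

Let $\T$ be even and geometric. The Serre functor acts trivially on $K_0^{\rm top}(\T)$, and by (H2) the same holds for every category deformation equivalent to $\T$. For all of them $\chi$ is symmetric, and $\chi(\bar x,y)$ is a non-degenerate Hermitian form on each $K^{p,-p}$. By continuity, its signature is a deformation invariant.

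\begin{lem}\label{first}
Let $\T$ be an even geometric category of dimension $2n\geq4$. Assume that $\HH_i(\T)=0$ for $i>2n$ and that the Hermitian form on $K^{n-1,1-n}$ is indefinite. If $\T$ is deformation equivalent to $\DB(Y)$, then $Y$ has no odd rational cohomology, $\dim Y=2n$, $\omega_Y\simeq\OO_Y$ and $h^{2,0}(Y)>0$.
\end{lem}

\begin{proof}
The first assertion follows from the Hochschild--Kostant--Rosenberg isomorphism. As $\mathsf S$ acts trivially, we have $[\OO_Y]=(-1)^{\dim Y}[\omega_Y]$ in $K^0(Y)$. Hence $c_1(\omega_Y)=0$ in $H^2(Y,\ZZ)$, and $\omega_Y$ is trivial because $H^1(\OO_Y)=0$. Therefore $\dim Y$ is the largest $i$ with $\hh_i\neq0$, which is $2n$.

Suppose that $h^{2,0}(Y)=0$. Then $h^{2n-2,0}=h^{2n,2}=0$, so that $K^{n-1,1-n}=H^{2n-1,1}(Y)$ and this space is primitive. The Hermitian form is definite on it by the Hodge--Riemann relations, a contradiction.
\end{proof}

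\subsection{The period variety}

Let $A$ be a smooth proper dg algebra over a field $\mathbf k\supset\CC$, and assume that it is even. A \emph{formal deformation} of $A$ over $\mathbf k[[x]]=\mathbf k[[x_1,\dots,x_r]]$ is a Maurer--Cartan element $\gamma$ of the Hochschild cochain complex, with coefficients in the maximal ideal. It defines a curved $A_\infty$-algebra $A_\gamma$. We recall two standard facts \cite{Get93,Iwa16,She20}.

\begin{itemize}
\item[(D1)] Since $\HH^3(A)=0$, there is a formal deformation whose Kodaira--Spencer map $\mathbf k^r\to\HH^2(A)$ is bijective. Any such deformation is \emph{versal}: every formal deformation is gauge equivalent to a pull-back of it.

\item[(D2)] The module $\HP_0(A_\gamma)$ carries Getzler's flat connection. It satisfies Griffiths transversality and induces on the graded pieces, up to sign, the action of the Kodaira--Spencer class. Formal deformations, their connection and the action of $\HH^\bullet$ on $\HH_\bullet$ are compatible with gauge equivalence, base change and Morita equivalence.
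\end{itemize}

For parity reasons, $\HH_\bullet(A_\gamma)$ and $\HH^\bullet(A_\gamma)$ are free and commute with base change, and $\gr^p\HP_0(A_\gamma)=\HH_{2p}(A_\gamma)$. The connection identifies $\HP_0(A_\gamma)$ with $V[[x]]$, where $V=\HP_0(A)$.

Let $\mathrm{Fl}(V)$ be the projective variety of pairs $(F,W)$, where $F$ is a filtration of $V$ with $\dim\gr^p_F=\hh_{2p}(A)$, and
\[
W\subset\bigoplus_p\Hom(\gr_F^p,\gr_F^{p-2})
\]
is a subspace of dimension $\hh^4(A)$. The Hodge filtration of $A_\gamma$ and the action of $\HH^4(A_\gamma)$ define the \emph{period map}
\[
\Per(\gamma):\mathrm{Spec}\,\mathbf k[[x]]\longrightarrow\mathrm{Fl}(V).
\]
Its value at the origin is the \emph{period point} of $A$.

\begin{defi}
The \textbf{period variety} $Z(A)\subset\mathrm{Fl}(V)$ is the Zariski closure of the image of the period map of a versal deformation.
\end{defi}

By (D1), it is the smallest closed subscheme through which all period maps of $A$ factor. It is thus a Morita invariant, and we obtain $Z(\T)\subset\mathrm{Fl}(K(\T)_\CC)$ for every even geometric category $\T$. Its formation commutes with field extensions $\mathbf k\subset\mathbf k'$, because a versal deformation remains versal and $\mathbf k'\otimes_{\mathbf k}\mathbf k[[x]]\to\mathbf k'[[x]]$ is injective.

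\begin{theo}\label{invariance}
Let $\T$ and $\T'$ be even geometric categories which are deformation equivalent through Calabi--Yau categories. There is an isometry $K(\T)\simeq K(\T')$ which carries $Z(\T)$ onto $Z(\T')$.
\end{theo}

\begin{proof}
By Lemma \ref{open} and (H2), we may assume that $\T$ and $\T'$ are fibres of a family all of whose fibres are even. Joining the two points by a curve, we may assume that $B$ is a smooth connected affine curve. Then $\D$ is the category of perfect modules over a smooth proper dg algebra $A$ over $\OO(B)$, and the generic fibre $A_{\CC(B)}$ is even.

Fix $b\in B$ with local parameter $t$, and put $V=\HP_0(\D_b)$. The connection identifies $\HP_0(A_{\CC((t))})$ with $V((t))$. We claim that
\begin{equation}\label{constant}
Z(A_{\CC((t))})=Z(\D_b)\otimes_\CC\CC((t)).
\end{equation}

By homotopy transfer, we replace $A_{\CC[[t]]}$ by an $A_\infty$-algebra which is free of finite rank over $\CC[[t]]$. It is a formal deformation $\gamma(t)$ of its special fibre. Let $\upsilon(x)$ be a versal deformation of that fibre. Some gauge transformation takes $\upsilon(\varphi(t))$ to $\gamma(t)$, for a formal arc $\varphi$. Applying it to $\upsilon(\varphi(t)+x)$, we get a deformation $\delta(t,x)$ over $\CC[[t,x]]$ with $\delta(t,0)=\gamma(t)$.

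The classes $\partial_{x_i}\delta(t,0)$ reduce modulo $t$ to a basis of $\HH^2(\D_b)$. They therefore form a basis of the free module $\HH^2(A_{\CC[[t]]})$. Hence $\delta$, viewed over $\CC((t))[[x]]$, is a versal deformation of $A_{\CC((t))}$. Its period map is obtained from $\Per(\delta)$ by extending scalars. Indeed, modulo any power of $(x)$ the Hochschild complexes of $\delta$ are perfect over $\CC[[t]]$, so that $t$-adic completion does not change their cohomology.

Embed $\mathrm{Fl}(V)$ in a projective space, and let $\mathbf p(x)$ be homogeneous coordinates for $\Per(\upsilon)$. By (D2), the map $\Per(\delta)$ has coordinates $\mathbf p(\varphi(t)+x)$. Let $f$ be a homogeneous polynomial over $\CC((t))$. Up to a power of $t$, we have $f=\sum_{j\geq0}t^jf_j$, where the $f_j$ have complex coefficients. Using the automorphism $x\mapsto x-\varphi(t)$ of $\CC[[t,x]]$, we find
\[
f\bigl(\mathbf p(\varphi(t)+x)\bigr)=0\iff\sum_jt^jf_j(\mathbf p(x))=0\iff\text{every $f_j$ vanishes on $Z(\D_b)$}.
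\]
This proves \eqref{constant}.

Let $\mathbf Z$ be the closure of $Z(A_{\CC(B)})$ in the bundle $\mathrm{Fl}(\HP_0(\D/B))\to B$. By \eqref{constant} and compatibility with field extensions, the restriction of $\mathbf Z$ to $\mathrm{Spec}\,\CC[[t]]$ is the constant family $Z(\D_b)$ in a flat trivialization. The same then holds over an analytic neighborhood of $b$. As $b$ is arbitrary, the fibres of $\mathbf Z$ are the varieties $Z(\D_b)$, and parallel transport permutes them. By (H2), parallel transport is an isometry of lattices.
\end{proof}

\section{Limits of compact hyper-K\"ahler categories}

\subsection{A limit which is not Calabi--Yau}

We mutate a copy of $\DB(Y)$ through an exceptional object which is orthogonal to it on all fibres but one. The jump comes from the classical degeneration of $\PP^1\times\PP^1$ to the second Hirzebruch surface.

\begin{proof}[Proof of Theorem \ref{limit}]
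\emph{The exceptional object.} Let $C\subset Y\times\PP^1$ be the graph of a non-constant map $\PP^1\to Y$, and let $E$ be the exceptional divisor of its blow-up. On
\[
X'=\mathrm{Bl}_C(Y\times\PP^1)\times\PP^1\times\PP^1,
\]
the sheaf $\EE'=\OO_E\boxtimes\OO(1,-1)$ is exceptional, by Orlov's blow-up formula. Both $\EE'$ and its dual have zero direct image on $Y$.

Choose points $q_1,q_2$ in the support of $\EE'$ with distinct images $y_1,y_2\in Y$. Let $f:X''\to X'$ be their blow-up, with exceptional divisors $E_1,E_2$. The object $\EE''=f^*\EE'\otimes\OO(E_2-E_1)$ is exceptional, and
\[
f_*\EE''=\EE'\otimes I_{q_1},\qquad f_*(\EE''^\vee)=\EE'^\vee\otimes I_{q_2}.
\]
The direct images of $\EE''$ and $\EE''^\vee$ on $Y$ are thus non-zero, and supported at $y_1$ and $y_2$ respectively.

Let $B=\mathrm{Ext}^1_{\PP^1}(\OO(1),\OO(-1))\simeq\mathbb A^1$, and let $\mathscr V$ be the universal extension on $\PP^1\times B$. Put $\Sigma=\PP(\mathscr V)$ and $U=\OO_\Sigma(-2)\otimes\OO_{\PP^1}(1)$. Then $H^\bullet(\Sigma_b,U_b)\neq0$ for all $b$, whereas
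\[
H^\bullet(\Sigma_b,U_b^{-1})=H^\bullet(\PP^1,\mathrm{Sym}^2\mathscr V_b\otimes\OO(-1))
\]
is non-zero exactly for $b=0$. Let $\X=X''\times\Sigma$, with projection $\pi:\X\to Y\times B$, so that $\pi_*\OO=\OO$. The object $\EE=\EE''\boxtimes U$ is exceptional over $B$. The support of $\pi_*\EE$ is $\{y_1\}\times B$, and that of $\pi_*(\EE^\vee)$ is the point $(y_2,0)$.

\medskip
\emph{The family.} Define $\Psi:\DB(Y\times B)\to\DB(\X)$ by
\[
\Psi(F)=\Cone\bigl(\RHom_B(\EE,\pi^*F)\otimes\EE\to\pi^*F\bigr),
\]
and let $\D$ be the triangulated subcategory generated by its image. It is $B$-linear. Let $\Psi^!$ be the right adjoint of $\Psi$. Since the image of $\Psi$ is right orthogonal to $\EE$, we have $\Psi^!\Psi=\pi_*\Psi$. The cone of the unit $\id\to\Psi^!\Psi$ is therefore
\[
N(F)=\RHom_B(\EE,\pi^*F)\otimes\pi_*\EE[1].
\]
As $\pi_*\EE$ and $\pi_*(\EE^\vee)$ have disjoint supports, we get $N\circ N=0$.

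Let $M$ be the cone of the counit $\Psi\Psi^!\to\id$. The composite $\Psi^!\to\Psi^!\Psi\Psi^!\to\Psi^!$ is the identity, so that $\Psi^!M\simeq N\Psi^![1]$ and $\Psi^!M^2=0$. For every $F\in\DB(\X)$, we thus have $M^2F\in\D^\perp$, and the cone of $F\to M^2F$ lies in $\D$. So $\D$ is a $B$-linear semi-orthogonal component. It is admissible because $\X\to B$ is smooth and projective \cite[Section 4]{Per19}. By base change \cite{Kuz11}, the fibre $\D_b$ is generated by the image of the functor $\Psi_b$ defined by the same formula on $\X_b$.

\medskip
\emph{The fibres.} For $b\neq0$ we have $\Psi_b=\pi_b^*$. Hence $\D_b\simeq\DB(Y)$ contains $\OO_{\X_b}$, and $H^\bullet(\OO_{\X_b})=H^\bullet(\OO_Y)$. So $\D_b$ is hyper-K\"ahler. For $b=0$ we have
\[
\RHom(\Psi_0F,\Psi_0F')=\Cone\bigl(\RHom(\EE_0,\pi_0^*F')\otimes\RHom(F,\pi_{0*}\EE_0)\to\RHom(F,F')\bigr).
\]
This is non-zero for $(F,F')=(\OO_{y_1},\OO_{y_2})$ and zero for $(F,F')=(\OO_{y_2},\OO_{y_1})$. By Serre duality, this cannot happen in a Calabi--Yau category.
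\end{proof}

\subsection{Calabi--Yau limits}

\begin{prop}\label{closed}
Let $\D\subset\DB(\X)$ be a family over a base $B$ of positive dimension, with $\Gamma=1$. Assume that $\OO_{\X_0}\in\D_0$ and that $\D_b$ is hyper-K\"ahler of dimension $2m$ for $b\neq0$. Then $H^\bullet(\OO_{\X_0})\simeq\CC[t]/(t^{m+1})$ with $\deg t=2$. In particular, if $\D_0$ is Calabi--Yau of dimension $2m$, it is hyper-K\"ahler.
\end{prop}

\begin{proof}
For $b\neq0$ near $0$ we have $\OO_{\X_b}\in\D_b$ by semi-continuity, and hence $H^\bullet(\OO_{\X_b})\simeq\CC[t]/(t^{m+1})$, as in \cite[Section 3.3]{Abu15}. Hodge numbers are constant, so it suffices to show that a generator of $H^2(\OO_{\X_0})$ has non-zero $m$-th power. The cup products $\mathrm{Sym}^mH^2(\X_b,\CC)\to H^{2m}(\X_b,\CC)$ form a morphism of local systems, and so have constant rank. This rank is the sum of the ranks on the Hodge components. Each of these is lower semi-continuous, so each is constant. The component of type $(0,2m)$ gives the result.
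\end{proof}

The Calabi--Yau hypothesis is needed even when $\OO_{\X_0}\in\D_0$. Indeed, put $L=\OO_\Sigma(1)\otimes\OO_{\PP^1}(-1)$. The pair $(\OO,L_b)$ is exceptional on $\Sigma_b$ for all $b$, and completely orthogonal exactly for $b\neq0$. So $\DB(Y)\boxtimes\langle\OO,L_b\rangle$ is hyper-K\"ahler (but decomposable) for $b\neq0$, and is not Calabi--Yau for $b=0$.

\section{Deformations of non-commutative Hilbert schemes}

In Theorem \ref{main}, the implication $1\Rightarrow2$ is the McKay correspondence and $2\Rightarrow3$ is trivial. We prove $3\Rightarrow1$. From now on, $G$ is one of the groups in \eqref{list}, so that $n\geq3$. Since $G$ is transitive on unordered pairs and $G\neq\Sy_n$, it contains no transposition. Therefore \emph{every $g\neq1$ in $G$ has at most $n-2$ cycles}, fixed points included.

\subsection{The lattice}

Let $\Lambda=K^0(S)$, with its Euler form $(\ ,\ )$. It is unimodular of signature $(20,4)$. Put $K=K(\T_G)$. For $g\in G$, let $C(g)$ be its set of cycles, so that $(S^n)^g=S^{C(g)}$. The trace of $g$ on the restriction of $x\in K$ to this fixed locus lies in $\Lambda_\CC^{\otimes C(g)}$. We write it as $\bigl(\bigotimes_{c}\psi^{|c|}\bigr)(x_g)$, where the Adams operations $\psi^k$ are invertible on $\Lambda_\CC$. By \cite{AS89}, the map $x\mapsto(x_g)$ gives
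\begin{equation}\label{sectors}
K_\CC\simeq\Bigl(\bigoplus_{g\in G}\Lambda_\CC^{\otimes C(g)}\Bigr)^G.
\end{equation}
For $u\in\Lambda$, the external power $u^{\boxtimes k}\in K^0_{\Sy_k}(S^k)$ has components $(u^{\boxtimes k})_g=u^{\otimes C(g)}$ \cite{Ati66}.

The group $\mathrm O(\Lambda_\CC)$ acts diagonally on \eqref{sectors}. This representation is defined over $\QQ$. Indeed, the Galois action on \eqref{sectors} combines the action on coefficients with substitutions $g\mapsto g^a$, for $a$ prime to $|G|$, and these do not change $C(g)$.

\begin{lem}\label{euler}
We have $\chi(x,y)=\frac1{|G|}\sum_g(x_{g^{-1}},y_g)$, and the same formula holds for any subgroup of $\Sy_n$. If $\Phi$ is an autoequivalence of $\DB(S)$, the induced autoequivalence $\Phi^{\boxtimes n}$ of $\T_G$ \cite{Plo07} acts on $K$ through the image of $\Phi$ in $\mathrm O(\Lambda)$.
\end{lem}

\begin{proof}
We apply the Lefschetz--Riemann--Roch formula to each cycle. For a $k$-cycle acting on $S^k$, the conormal bundle of the fixed locus is a sum of copies of $\Omega_S$, with eigenvalues the non-trivial $k$-th roots of unity. The denominator of the formula is thus Bott's class $\theta^k(\Omega_S)$, as in \cite{Nor00}. If $p$ is a projection with fibre $S$, the Adams--Riemann--Roch formula gives $p_*(\psi^k(z)/\theta^k(\Omega_S))=\psi^k(p_*z)$. We take $z=x_{g^{-1}}^\vee y_g$ for the first assertion. For the second, we take for $z$ the product of $x_g$ with the kernel of $\Phi$.
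\end{proof}

Let $Q\subset\PP(\Lambda_\CC)$ be the quadric of isotropic lines. A line $\ell\in Q$ defines the filtration $F^1=\ell$, $F^0=\ell^\perp$, $F^{-1}=\Lambda_\CC$, and hence a tensor product filtration $F_\ell$ on $K_\CC$. Adams operations preserve Hodge types, so the Hodge filtration of $\T_G$ is $F_\ell$ for $\ell=H^{2,0}(S)$.

Only $g=1$ contributes to $F_\ell^{n-1}$. As $G$ is transitive, we find
\[
F^{n+1}_\ell=0,\qquad F^n_\ell=\ell^{\otimes n},\qquad\gr^{n-1}_{F_\ell}\simeq\ell^{\otimes(n-1)}\otimes\ell^\perp/\ell.
\]
In particular, $\ell\mapsto F_\ell$ is a closed embedding. The fixed loci have no odd cohomology, so $\T_G$ is even of dimension $2n$, with $\hh^2=22$. The Hermitian form on $K^{n-1,1-n}$ is a non-zero multiple of that on $\Lambda^{0,0}$, which has signature $(20,2)$. Thus Lemma \ref{first} applies to $\T_G$.

\subsection{The period variety of a non-commutative Hilbert scheme}

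For an endomorphism $E$ of $\Lambda_\CC$, let $P(E)$ be the endomorphism of $K_\CC$ which acts on the summand of index $g$ in \eqref{sectors} as
\[
\sum_{c\in C(g)}\frac1{|c|}\,E^{(c)}.
\]
Here $E^{(c)}$ is $E$ acting on the factor indexed by $c$. We use the same notation on associated graded spaces. For $\ell\in Q$, the graded space $\gr_{F_\ell}\Lambda_\CC$ has a unique non-zero endomorphism $E^-_\ell$ of degree $-2$, up to a scalar. We put
\[
\mathscr Z=\bigl\{(F_\ell,W)\ :\ \ell\in Q,\ P(E_\ell^-)\in W\bigr\}\subset\mathrm{Fl}(K_\CC).
\]
This is a closed subvariety, invariant under $\mathrm O(\Lambda_\CC)$.

\begin{lem}\label{point}
For every projective K3 surface $S$, the period point of $\T_G$ lies in $\mathscr Z$.
\end{lem}

\begin{proof}
Choose a one-parameter projective deformation of $S$ whose Kodaira--Spencer class $a\in\HH^2(S)$ acts on $\gr\,\Lambda_\CC$ by an operator $\xi$ with $\xi^2\neq0$. This is possible because the form on the primitive part of $H^{1,1}(S)$ is non-degenerate. Let $a_i\in\HH^2(S^n)$ be the class $a$ on the $i$-th factor.

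The graded space associated with the summand of index $g$ in \eqref{sectors} is the Hochschild homology of $S^n$ with coefficients in the graph of $g$ \cite{Bar03}. The left and right actions of Hochschild cohomology on a bimodule induce the same action on its Hochschild homology. For the graph of $g$ these two actions differ by $g$. Hence $a_i$ and $a_{g(i)}$ act in the same way on this summand.

For $c\in C(g)$, the sum $\sum_{i\in c}a_i$ is the Kodaira--Spencer class of the $\langle g\rangle$-equivariant deformation of $S^n$ in which only the factors indexed by $c$ move. By (D2) and the description of the Hodge filtration, it acts as $\xi^{(c)}$. So $a_i$ acts as $\xi^{(c)}/|c|$ for $i\in c$. The invariant class $\sum_ia_i^2$ defines an element of $\HH^4(\T_G)$, which therefore acts as $P(\xi^2)$.
\end{proof}

\begin{prop}\label{contained}
If $S$ has Picard number $20$, then $Z(\T_G)\subset\mathscr Z$.
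\end{prop}

\begin{proof}
Pull back a homogeneous equation of $\mathscr Z$ by a versal period map. We get a series $f\in\CC[[x_1,\dots,x_{22}]]$, and we must show that $f=0$. The action on $\gr^n$ identifies the tangent space $\HH^2(\T_G)$ of the versal base with $\Lambda^{0,0}$.

The deformation of $S$ chosen in Lemma \ref{point} gives a formal arc in the versal base, whose tangent vector $v\in\Lambda^{0,0}$ is not isotropic. Applying that lemma to all fibres of this deformation, we see that $f$ vanishes on the arc.

Let $\Phi$ be in the group generated by the tensor products with line bundles and by the spherical twist along $\OO_S$. It acts trivially on $H^{2,0}(S)$. Transport the previous deformation of $\T_G$ by $\Phi^{\boxtimes n}$. By Lemma \ref{euler}, its period map is composed with $\Phi\in\mathrm O(\Lambda)$, which preserves $\mathscr Z$. We obtain an arc with tangent vector $\Phi v$ on which $f$ vanishes.

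As the Picard number is $20$, line bundles give a Zariski dense subgroup of the unipotent radical of the stabilizer of the line $\CC[\OO_s]$ in $\mathrm{SO}(\Lambda^{0,0})$, where $s\in S$ is a point. The spherical twist sends $[\OO_s]$ to an isotropic class which is not orthogonal to it. The Zariski closure of our group thus contains two opposite unipotent radicals, and hence contains $\mathrm{SO}(\Lambda^{0,0})$. It follows that the union of the lines $\CC\Phi v$ is Zariski dense in $\Lambda^{0,0}$. If $f$ were non-zero, its homogeneous part of lowest degree would vanish on all these lines, which is impossible.
\end{proof}

\subsection{Cup products on a commutative deformation}

Assume that $\T_G$ is deformation equivalent to $\DB(Y)$ through Calabi--Yau categories. Every polarized K3 surface deforms to one of Picard number $20$. Adding one link to the chain, we may thus assume that $S$ has Picard number $20$.

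By Lemma \ref{first}, the variety $Y$ has dimension $2n$ and trivial canonical bundle, $\DB(Y)$ is even, and $h^{2,0}(Y)>0$. Theorem \ref{invariance} and Proposition \ref{contained} give an isometry $K(\DB(Y))\simeq K$ under which
\[
Z(\DB(Y))\subset\mathscr Z.
\]
We identify $K_\QQ$ with $H^\bullet(Y,\QQ)$ by the Mukai vector $\mathrm{ch}\cdot\sqrt{\mathrm{td}}$. By \cite{CRV12}, the operators given by $\HH^j(Y)$ are then the contractions with elements of $\bigoplus_{p+q=j}H^q(Y,\bigwedge^pT_Y)$.

For $\beta\in\Lambda_\CC$, we write $P_\beta=P(E_\beta)$, where $E_\beta(u)=(u,\beta)\beta$.

\begin{prop}\label{cusp}
There is a primitive isotropic vector $\beta\in\Lambda$ such that:
\begin{enumerate}
\item $F_{\CC\beta}^pK_\CC=H^{\geq2n+2p}(Y,\CC)$ for all $p$;
\item $P_\beta$ is the cup product with a class $\varpi\in H^4(Y,\CC)$.
\end{enumerate}
\end{prop}

\begin{proof}
The Hodge filtration of $\DB(Y)$ is $F_\ell$ for some $\ell=\CC\lambda\in Q$. The line $F^n=\ell^{\otimes n}$ pairs non-trivially with its conjugate, so $(\lambda,\bar\lambda)\neq0$. Write $\Lambda_\CC=\ell\oplus\Lambda'\oplus\bar\ell$, with $\Lambda'=(\ell\oplus\bar\ell)^\perp$. Let $\eta\in\so(\Lambda_\CC)$ act on these summands by $2,0,-2$. Since $\overline{F_\ell}=F_{\bar\ell}$, the operator $\eta$ acts on $H^{p,q}(Y)$ by $p-q$. We use this grading to identify $K_\CC$ with $\gr\,K_\CC$.

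The period point of $Y$ lies in $\mathscr Z$, so $P_{\bar\lambda}$ is the action of an element of $\HH^4(Y)$. The versal period map factors through $\mathscr Z$, so by (D2) every element of $\HH^2(Y)$ acts as an element of
\[
T_\ell Q=\{\xi\in\so(\Lambda_\CC):[\eta,\xi]=-2\xi\}\simeq\Hom(\ell,\Lambda').
\]

Let $\sigma\neq0$ be a holomorphic $2$-form on $Y$. The class $\bar\sigma\in H^2(\OO_Y)\subset\HH^2(Y)$ acts by cup product, and also as some $\xi\neq0$ in $T_\ell Q$. The component of $\xi^n(\lambda^{\otimes n})$ in $\Lambda'^{\otimes n}$ is $n!\,(\xi\lambda)^{\otimes n}\neq0$. Hence $\bar\sigma^n\neq0$. As $\omega_Y$ is trivial, $\sigma$ is symplectic.

Let $\mathsf e$ be the exterior product with $\sigma$ on $\Omega^\bullet_Y$. Let $\mathsf f$ be the contraction with the inverse bivector, normalized so that $[\mathsf e,\mathsf f]=p-n$ on $\Omega^p_Y$. On cohomology, $\mathsf f$ comes from $\HH^2(Y)$ and $\mathsf e$ is the complex conjugate of $\xi$. Both therefore belong to $\so(\Lambda_\CC)$, and
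\[
w=\exp(\mathsf e)\exp(-\mathsf f)\exp(\mathsf e)
\]
acts on $K_\CC$ as an element of $\mathrm{SO}(\Lambda_\CC)$.

The operator $w$ is the Weyl element of an $\mathfrak{sl}_2$-triple, so it maps $\Omega^p_Y$ to $\Omega_Y^{2n-p}$. The exterior product with a local $1$-form and the contraction with the dual vector field span a standard representation of this triple, for the adjoint action. So conjugation by $w$ exchanges them up to scalars. We deduce that $w^{-1}P_{\bar\lambda}w=P_{w^{-1}\bar\lambda}$ is the cup product with a class in $H^4(Y,\CC)$.

Finally, $\eta'=-w^{-1}\eta w$ acts on $H^j(Y)$ by $j-2n$. It is rational on $K_\CC$, and the representation of $\so(\Lambda_\CC)$ is faithful and defined over $\QQ$. Hence $\eta'\in\so(\Lambda_\QQ)$. Its eigenline $w^{-1}\bar\ell$, of eigenvalue $2$, is thus spanned by a primitive isotropic vector $\beta\in\Lambda$. This gives the second assertion. The first follows because $F^p_{\CC\beta}$ is the sum of the eigenspaces of $\eta'$ with eigenvalue at least $2p$.
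\end{proof}

\subsection{The integrality obstruction}

For $I\subset\{1,\dots,n\}$, let $G_I\subset G$ be the subgroup fixing $I$ pointwise.

\begin{lem}\label{characters}
There is a subset $I$ with $|I|\leq2$ and $k=n-|I|\geq3$, such that $G_I$ has two distinct irreducible characters which agree on all elements that are not $k$-cycles.
\end{lem}

\begin{proof}
We go through the list \eqref{list}.
\begin{itemize}
\item For $\Al_n$, let $k$ be the odd number among $n$ and $n-1$, so that $G_I=\Al_k$. The representation of $\Sy_k$ attached to the self-conjugate hook splits over $\Al_k$ into two distinct irreducible ones. Their characters differ only on $k$-cycles \cite[Proposition 5.3]{FH91}.
\item For $\mathrm{AGL}_1(\FF_5)$ take $I=\{0\}$, and for $\mathrm{PGL}_2(\FF_5)$ take $I=\{0,\infty\}$. Then $G_I=\FF_5^*$ is generated by a $4$-cycle. Take its two faithful characters.
\item For $\mathrm{PGL}_2(\FF_8)$ take $I=\{0,\infty\}$. Then $G_I=\FF_8^*$ is generated by a $7$-cycle. Take any two distinct irreducible characters.
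\item For $\mathrm{P\Gamma L}_2(\FF_8)$ take $I=\{0,\infty\}$. Then $G_I=\FF_8^*\rtimes\ZZ/3$. Take its two irreducible characters of degree $3$, which vanish outside $\FF_8^*$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\beta$ and $\varpi$ be as in Proposition \ref{cusp}, and write $F=F_{\CC\beta}$. Since $\Lambda$ is unimodular, there is $\alpha\in\Lambda$ with $(\alpha,\beta)=1$.

\medskip
\emph{An integral class with leading term $\pm\varpi$.} Put $o=\alpha^{\boxtimes n}\in K$. The linear form $x\mapsto(\beta^{\otimes n},x_1)$ is integral on $K$. It vanishes on the hyperplane $F^{1-n}=H^{\geq2}(Y)$ and takes the value $1$ on $o$. Up to sign, it is therefore the rank function of $Y$. So $o$ has rank $\pm1$ on $Y$, and $P_\beta o\equiv\pm\varpi$ modulo $H^{\geq6}(Y)$.

Let $y\in K$ be the restriction to $G$ of $\Ind_{\Sy_{n-1}}^{\Sy_n}(\alpha^{\boxtimes(n-1)}\boxtimes\beta)$. Then $y_1=(P_\beta o)_1$. For $g\neq1$, both $y_g$ and $(P_\beta o)_g$ are combinations of tensors with one factor $\beta$ and at most $n-3$ factors $\alpha$. Hence $y-P_\beta o\in F^{4-n}=H^{\geq8}(Y)$, and
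\begin{equation}\label{leading}
\mathrm{ch}(y)\equiv\pm\varpi\pmod{H^{\geq6}(Y)}.
\end{equation}

\medskip
\emph{Two test classes.} Let $I$ and $k$ be as in Lemma \ref{characters}, and let $\rho$ be the difference of the two characters. The lattice $\beta^\perp/\ZZ\beta$ is unimodular of rank $22$. We can thus choose $e_i,e_i'\in\Lambda\cap\beta^\perp$, for $i\in I$, with $(e_i',e_j)=\delta_{ij}$. For $u\in\Lambda$, put
\[
x(u,e)=\Ind_{G_I}^G\bigl(\rho\otimes u^{\boxtimes k}\boxtimes(\boxtimes_{i\in I}e_i)\bigr)\in K,
\]
where $u^{\boxtimes k}$ occupies the factors outside $I$. Its components are
\begin{equation}\label{induced}
x(u,e)_g=\sum_{\substack{s\in G/G_I\\ s^{-1}gs\in G_I}}\rho(s^{-1}gs)\ s\Bigl(u\otimes\bigotimes_{i\in I}e_i\Bigr)
\end{equation}
if $g$ is a $k$-cycle, with $u$ placed on the long cycle. They vanish for all other $g$.

Let $x=x(\alpha,e)$ and $x'=x(\alpha,e')$. By \eqref{induced}, both lie in $F^{-1}=H^{\geq2n-2}(Y)$. Since $E_\beta\alpha=\beta$ and $E_\beta e_i=0$, we have
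\[
P_\beta x=\frac1k\,x(\beta,e).
\]
Let $g\in G_I$ be a $k$-cycle. Its set of fixed points is $I$, so every $s$ which contributes to \eqref{induced} preserves $I$. The corresponding term of $x(\beta,e)_g$ is orthogonal to $\alpha\otimes\bigotimes e_i'$ unless $s$ fixes $I$ pointwise, that is, unless $s\in G_I$. Frobenius reciprocity and Lemma \ref{euler} now give
\begin{equation}\label{twok}
\chi(x',P_\beta x)=\frac1k\cdot\frac1{|G_I|}\sum_{g\in G_I}\rho(g^{-1})\rho(g)=\frac2k.
\end{equation}

\medskip
\emph{Conclusion.} Let $y\cdot x\in K$ be the product in the topological K-theory \emph{of $Y$}. By \eqref{leading}, it is congruent to $\pm\varpi\cup x=\pm P_\beta x$ modulo $H^{\geq2n+4}(Y)$. This last space is orthogonal to $x'$, since $Y$ has real dimension $4n$. By \eqref{twok}, we get
\[
\chi(x',y\cdot x)=\pm\frac2k.
\]
The left-hand side is an integer and $k\geq3$. This contradiction proves the theorem.
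\end{proof}

It is instructive to try the same computation with $G=\Sy_n$. A virtual character of $\Sy_k$ supported on $k$-cycles is a multiple of the alternating sum of the $k$ hook characters. Its norm is divisible by $k$, so \eqref{twok} becomes an integer, as it must for $S^{[n]}$.

\section{Deformations of the non-commutative Prymian}

We recall what we need from \cite[Section 5 and Appendix]{Abu15}. The fourfold $\mathscr P$ has $28$ singular points of type $\CC^4/\pm1$. Let $\widetilde{\mathscr P}$ be their blow-up. The category $\AP\subset\DB(\widetilde{\mathscr P})$ is the orthogonal of $56$ exceptional sheaves supported on the exceptional divisors. It is Calabi--Yau of dimension $4$, the isomorphism $\id[4]\simeq\mathsf S$ being induced by the non-zero section of $\omega_{\widetilde{\mathscr P}}$. Menet's computation of the Hodge diamond gives $h^{4,2}(\widetilde{\mathscr P})=1$, and the non-zero Hochschild numbers of $\AP$ are
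\[
\hh_{\pm4}=1,\qquad\hh_{\pm2}=16,\qquad\hh_0=206.
\]

\begin{proof}[Proof of Theorem \ref{prym}]
Exceptional objects contribute only to $K^{0,0}$. Hence $K^{1,-1}(\AP)$ is equal to $K^{1,-1}(\DB(\widetilde{\mathscr P}))$ and contains $H^{4,2}(\widetilde{\mathscr P})$. This line is isotropic for the Hermitian form, for degree reasons. The form is non-degenerate, so it is indefinite and Lemma \ref{first} applies.

Assume that $\AP$ is deformation equivalent to $\DB(Y)$. Then $Y$ is a fourfold with trivial canonical bundle and no odd cohomology, and
\[
\chi(\OO_Y)=2+h^{2,0}(Y)\geq3.
\]
By the decomposition theorem \cite{Bea83}, a finite \'etale cover $Y'\to Y$, of some degree $d$, is a product of an abelian variety, strict Calabi--Yau manifolds and hyper-K\"ahler manifolds. In dimension $4$ this gives $d\,\chi(\OO_Y)=\chi(\OO_{Y'})\in\{0,2,3,4\}$. Therefore $d=1$, and $Y$ is either hyper-K\"ahler or a product of two K3 surfaces.

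In the second case $\hh_2(Y)=44$, whereas $\hh_2(\AP)=16$. In the first case $b_2(Y)=\hh_2(Y)=16$. As in \cite{Abu15}, this contradicts Guan's theorem \cite{Gua01} that a hyper-K\"ahler fourfold has $b_2\leq8$ or $b_2=23$.
\end{proof}

Our families are geometric and our varieties are untwisted. Moreover, the period variety is only defined for Calabi--Yau categories. We therefore leave open the following:

\begin{quest}
Does Theorem \ref{main} hold for chains whose intermediate terms are not Calabi--Yau? Do Theorems \ref{main} and \ref{prym} hold for abstract smooth proper families, and for varieties twisted by a Brauer class?
\end{quest}

\end{document}
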